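\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbf W^r_p}
\newcommand{\av}[1]{\langle #1\rangle_{I^*}}

\begin{document}

\title[Random sampling and mixed smoothness]{Random sampling and reconstruction of functions with mixed smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A25, 41A63, 65C05, 94A20}
\keywords{Random sampling; Mixed smoothness; Sampling numbers; Sparse grids}

\begin{abstract}
We study the reconstruction in $L_q$, from $n$ samples, of $d$-variate periodic functions in the Sobolev class $\W$ of dominating mixed smoothness. We determine the order of the optimal randomized error for all $1<p,q<\infty$ and all $r>(1/p-1/q)_+$. It is $n^{-r}(\log n)^{(d-1)r}$ when $q\le p$. When $p<q$ it is $n^{-(r-1/p+1/q)}$, with no logarithmic factor in any dimension. We also decide, for all $1<p<q<\infty$ and $r>1/p$, whether sparse grids are order optimal for deterministic reconstruction. Among linear methods they fail to be optimal exactly when $p<2<q$. Among all methods they fail exactly when $p<2$, and then the exponent of the logarithm can be multiplied by any number larger than $p-1$. For $p<q$, our methods correct the residual by a preconstruction operator on a space whose dimension is much larger than the number of samples.
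\end{abstract}

\maketitle

\section{Introduction}

How accurately a multivariate function can be reconstructed from $n$ of its values is a basic question of approximation theory. Classes of mixed smoothness are the standard model in which the power of $n$ in the error does not deteriorate with the dimension. The dimension enters through a power of $\log n$, and finding that power is the main difficulty \cite{DTU}. In this paper we find it for randomized sampling, and we lower it for deterministic sampling.

Let $d\ge2$, $1<p,q<\infty$ and $r>(1/p-1/q)_+$. Denote by $W^r_p$ the space of real functions on $\T^d=\mathbb R^d/\mathbb Z^d$ with finite norm
\[
\|f\|_{W^r_p}=\Big\|\sum_{k\in\mathbb Z^d}\prod_{i=1}^d(1+k_i^2)^{r/2}\hat f(k)e^{2\pi ik\cdot x}\Big\|_p,
\]
and by $\W$ its unit ball. The \emph{randomized sampling number} is
\[
\varrho_n^{\rm ran}=\inf_A\ \sup_{f\in\W}\E\|f-A(f)\|_q .
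\]
The infimum runs over all measurable randomized algorithms that evaluate $f$ at no more than $n$ points, possibly chosen adaptively. For $r>1/p$ we work with continuous representatives, and we write $\varrho_n$ and $\varrho_n^{\rm lin}$ for the optimal errors of deterministic algorithms and of linear deterministic algorithms. For $r\le1/p$ the supremum includes all Borel representatives. Throughout,
\[
\sigma=r-1/p,\qquad \gamma=r-1/p+1/q .
\]

The classical sampling set is the sparse grid $G_m$, the union of the grids $\prod_i2^{-j_i}\mathbb Z$ in $\T^d$ with $j_1+\dots+j_d\le m$. It has $\asymp2^mm^{d-1}$ points. Following earlier work of Smolyak and Temlyakov, Byrenheid and Ullrich proved the next result \cite{BU}.

\begin{thm}\label{BU.thm}
Let $1<p<q<\infty$ and $r>1/p$. There are linear operators $\mathcal S_m$, using only the values on $G_m$, such that $\|f-\mathcal S_mf\|_q\lesssim2^{-m\gamma}$ for $f\in\W$. Hence
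\begin{equation}\label{sg}
\varrho_n\le\varrho_n^{\rm lin}\lesssim\big(n^{-1}(\log n)^{d-1}\big)^{\gamma}.
\end{equation}
This order is sharp for $\varrho_n^{\rm lin}$ if $q\le2$ or $p\ge2$, and it is sharp for $\varrho_n$ if $p\ge2$.
\end{thm}

For $p<2<q$ it has been open whether a linear method can improve on \eqref{sg}, see \cite[Chapter 5]{DTU} and \cite[Figure 1]{KPUU}. For $p<2=q$, nonlinear methods based on sparse trigonometric approximation give
\begin{equation}\label{juv}
\varrho_n\lesssim n^{-\gamma}(\log n)^{(d-1)(r+1-2/p)+3\gamma},
\end{equation}
see \cite{DT,JUV}, and see \cite{KT} for other $q$. This improves on \eqref{sg} only when $d$ is large. The deterministic problem with $p=q$ was solved for $p=2$ in \cite{DKU}, and it is the subject of the recent papers \cite{Dung,KNU} for other $p$.

Less is known about $\varrho_n^{\rm ran}$. For isotropic Sobolev classes of continuous functions, randomizing the sampling set does not change the order of the error \cite{Heinrich,Mathe}. For mixed smoothness, randomized methods that use arbitrary linear functionals are studied in \cite{BKN,FD}. With function values, Krieg \cite{Krieg} obtained the optimal order for $p=q=2$. As far as we know, the order of $\varrho_n^{\rm ran}$ has not been determined for any pair $p<q$.

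Our starting point is an idea of Li, Sun and Xian \cite{LSX}. They sample a signal in a space with reproducing kernel $K$ at random points, and apply a \emph{preconstruction operator} $g\mapsto\sum_xw_xg(x)K(\cdot,x)$ repeatedly to the residual. Their samples need not determine the signal. The iteration nevertheless yields a good approximation, because the signal is concentrated on a bounded domain. We use this principle on a hyperbolic cross space of dimension $\asymp2^mm^{d-1}$, with as few as $O(2^m)$ samples. Concentration comes from the inequality $p<q$: a function with controlled $L_p$ norm can be large in $L_q$ only through its values on a small set. In contrast to \cite{LSX}, this set is unknown, and each correction spreads the residual a little.

The paper makes three contributions. (i) We prove that
\[
\varrho_n^{\rm ran}\asymp
\begin{cases}
n^{-(r-1/p+1/q)}&\text{if }p<q,\\
n^{-r}(\log n)^{(d-1)r}&\text{if }q\le p,
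\end{cases}
\]
in the whole range of parameters. For $p<q$, independent uniformly distributed points attain this order. (ii) For $p<2<q$ we construct linear deterministic methods that beat \eqref{sg} by a power of $\log n$, in every dimension $d\ge2$. (iii) For $p<\min(2,q)$ we construct deterministic methods in which the exponent $d-1$ in \eqref{sg} is replaced by $(d-1)(p-1)+\varepsilon$. Results (ii) and (iii) complete the answer to the question of when sparse grids are optimal for $p<q$. They do not determine the exact deterministic orders in these ranges, which remain open.

Several tools are borrowed. Multilevel Monte Carlo correction of a residual was developed for $L_2$ in \cite{Krieg,WW}. Medians of independent estimates are a standard way to suppress collisions in sparse recovery \cite{CCF}. A sparse grid followed by a correction on a second point set appears in \cite{KNU} for $p=q$. The link between tree-like graphs and $\ell_p$ null space properties for $p<2$ is studied for random biregular matrices in \cite{GMM}.

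Section \ref{prelim.sec} collects facts on wavelets and median estimators. Section \ref{det.sec} treats fixed sampling sets, and Section \ref{ran.sec} treats random ones. The proofs are gathered in Section \ref{proofs.sec}. Constants may depend on $d$ and on fixed exponents, but never on $n$, $m$ or the function. We write $u'$ for the exponent conjugate to $u$.

\section{Preliminaries on hyperbolic wavelets and median estimators}\label{prelim.sec}

\subsection{Hyperbolic wavelets}
A dyadic box $I\subset\T^d$ has \emph{shape} $j\in\mathbb N_0^d$ if its sides have lengths $2^{-j_i}$. Its \emph{level} is $\ell(I)=|j|=j_1+\dots+j_d$, so that $|I|=2^{-\ell(I)}$.

Let $\{\psi_I\}$ be the orthogonal basis of tensor products of periodized, sufficiently smooth Daubechies wavelets, normalized by $\|\psi_I\|_2^2=|I|$. The interval $\T$ carries two univariate basis functions, one of them constant. A box therefore carries at most $2^d$ basis functions, and we list it once for each of them. The $i$th factor of $\psi_I$ is bounded, has Lipschitz constant $O(2^{j_i})$, and has mean zero if $j_i\ge1$. The support of $\psi_I$ lies in a fixed concentric dilate $I^*\subset\T^d$ of $I$. We write $\av h$ for the average of $h$ over $I^*$, and put
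\[
a_I(f)=|I|^{-1}\int f\psi_I,\qquad P_mf=\sum_{\ell(I)\le m}a_I(f)\psi_I .
\]
The range of $P_m$ has dimension $\asymp2^mm^{d-1}$ and reproducing kernel $K_m(x,y)=\sum_{\ell(I)\le m}|I|^{-1}\psi_I(x)\psi_I(y)$. We use the standard characterization \cite{DKT,DTU,Vyb}
\begin{equation}\label{LP}
\|f\|_{W^\rho_p}\asymp\Big\|\Big(\sum_I|I|^{-2\rho}a_I(f)^2\,1_I\Big)^{1/2}\Big\|_p,\qquad 0\le\rho\le r,\quad 1<p<\infty .
\end{equation}

The next proposition shows that a gain in integrability removes the dependence on the number of shapes. It is a form of inequalities of Temlyakov (see \cite{DTU}). We need the growth of the constants, so we prove it in Section \ref{emb.pf}.

\begin{prop}\label{emb.prop}
Let $w<v$ lie in a fixed compact subset of $(1,\infty)$. Then
\begin{align}
\big\|(|I|^{1/w}\av{|h|})_I\big\|_{\ell_v}&\lesssim(v-w)^{-d}\|h\|_w,\label{emb1}\\
\Big\|\sum_I|c_I|1_{I^*}\Big\|_v&\lesssim(v-w)^{-d}\big\|(|I|^{1/v}c_I)_I\big\|_{\ell_w}.\label{emb2}
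\end{align}
\end{prop}

Applying \eqref{emb1} to the square function in \eqref{LP} gives, for each fixed $v>p$,
\begin{equation}\label{coef}
\big\|(|I|^{-\sigma}a_I(f))_I\big\|_{\ell_v}\lesssim1,\qquad f\in\W .
\end{equation}
If $p<w_*<q$, then \eqref{emb2} and \eqref{coef} with a fixed $v\in(p,w_*)$ yield
\begin{equation}\label{tail}
\|f-P_mf\|_w\lesssim2^{-m(\sigma+1/w)},\qquad f\in\W,
\end{equation}
uniformly in $w\in[w_*,q]$ and $m\ge-1$, where $P_{-1}=0$.

\subsection{Median estimators}
Fix $1<s<\min(p,2)$ and an integer $b\ge\max(p,q,2)$, and put $\alpha=1-1/s$. Given a real random variable $Z$, form $2b-1$ independent means, each of $\nu$ independent copies of $Z$. Denote their median by ${\rm Med}_\nu(Z)$. The following bound is well known, see Section \ref{med.pf}.

\begin{prop}\label{med.prop}
For $1\le v\le b$,
\[
\big(\E|{\rm Med}_\nu(Z)-\E Z|^v\big)^{1/v}\lesssim\nu^{-\alpha}(\E|Z|^s)^{1/s}.
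\]
\end{prop}

\section{Sampling and reconstruction on a fixed set}\label{det.sec}

In this section $p<q$ and $\sigma>0$. For a set $X$ of $\nu$ points, the preconstruction operator with equal weights is
\begin{equation}\label{pre}
\frac1\nu\sum_{x\in X}g(x)K_m(\cdot,x)=\sum_{\ell(I)\le m}(S_Ig)\psi_I,\qquad
S_Ig=\frac1{\nu|I|}\sum_{x\in X}g(x)\psi_I(x).
\end{equation}
Put
\[
M=m^{d-1},\qquad\Lambda=(\log m)^2,\qquad\kappa_I=\max(1,2^m|I|).
\]
We take $\nu=\lambda2^m$ with $\lambda$ much smaller than $M$. Then \eqref{pre} has a large null space in the range of $P_m$, so it is not close to the identity on that range in any single norm. It can still be close to the identity as a map between two different norms of the scale
\[
N_u(g)=\big\|(\kappa_I^{1/u}a_I(g))_{\ell(I)\le m}\big\|_{\ell_u}
+\big\|(2^{\sigma(\ell(I)-m)}a_I(g))_{\ell(I)>m}\big\|_{\ell_u}.
\]
The next proposition makes this precise. Its functionals are modifications of $S_I$ for two independent random sets, see Section \ref{step.pf}.

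\begin{prop}\label{step.prop}
Fix $1<u<2$ and $u<v<\infty$. Let $m$ be sufficiently large, and let $\lambda\in[\Lambda,M]$ be an integer. There are linear functionals $y_I^1,y_I^2$, $\ell(I)\le m$, which together use $O(\lambda2^m)$ function values and have the following property. For every continuous $g$ with $N_u(g)<\infty$, the errors $e_I^i=a_I(g)-y_I^i(g)$ satisfy
\begin{equation}\label{step1}
\big\|\big(\kappa_I^{1/v}\min(|e_I^1|,|e_I^2|)\big)_I\big\|_{\ell_v}
\le\Lambda^C\Big(\lambda^{-1/u'}+(M^{u-1}/\lambda)^{1/u}\Big)N_u(g).
\end{equation}
If $v=u'$ and $\theta=1/u-1/2$, then also
\begin{equation}\label{step2}
\big\|(\kappa_I^{1/v}e_I^1)_I\big\|_{\ell_v}
\le\Lambda^C\Big(\lambda^{-1/u'}+M^{1-\theta/8}/\lambda\Big)N_u(g).
\end{equation}
\end{prop}

By \eqref{step2}, a single correction of a sparse grid approximation already lowers the order of the error.

\begin{thm}\label{lin.thm}
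Let $1<p<2<q<\infty$ and $r>1/p$. There is $\eta>0$ such that
\[
\varrho_n^{\rm lin}\lesssim\big(n^{-1}(\log n)^{d-1-\eta}\big)^\gamma .
\]
\end{thm}

The estimate \eqref{step1} allows $v$ to be arbitrarily close to $u$, so it can be iterated.

\begin{thm}\label{nonlin.thm}
Let $1<p<2$, $p<q<\infty$ and $r>1/p$. For every $\varepsilon>0$,
\[
\varrho_n\lesssim\big(n^{-1}(\log n)^{(d-1)(p-1)+\varepsilon}\big)^\gamma .
\]
\end{thm}

Both theorems are proved in Section \ref{det.pf}. The interior of a dyadic box of level $m$ contains no point of $G_m$. A smooth bump in such a box shows that every method using only $G_m$ has error $\gtrsim2^{-m\gamma}$. Together with Theorem \ref{BU.thm}, this gives the following classification.

\begin{cor}
Let $1<p<q<\infty$ and $r>1/p$. Sparse grids are order optimal among linear deterministic methods if and only if $q\le2$ or $p\ge2$. They are order optimal among all deterministic methods if and only if $p\ge2$. If $q\le2$, then $\varrho_n=o(\varrho_n^{\rm lin})$ in every dimension $d\ge2$.
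\end{cor}

\begin{rem}
For $q=2$ we have $\gamma>1/2$, and so
\[
(r+1-2/p)-(p-1)\gamma=(2-p)\Big(\gamma-\frac1{2p}\Big)>0 .
\]
Thus Theorem \ref{nonlin.thm} improves on \eqref{juv} for all $d$, and would do so even if the term $3\gamma$ were removed from \eqref{juv}. We have no matching lower bound for arbitrary sampling sets.
\end{rem}

\section{Random sampling and reconstruction}\label{ran.sec}

We now draw fresh points for every correction. Starting from $f_{-1}=0$, define for $k=0,\dots,m$
\begin{equation}\label{alg}
f_k=f_{k-1}+\sum_{\ell(I)\le k}{\rm Med}_{\nu}\big(Z_I(f-f_{k-1})\big)\,\psi_I .
\end{equation}
Here $Z_I(g)$ is an unbiased estimator of $a_I(g)$. The estimator and the sample size $\nu$ are chosen as follows, with a large constant $B$.

If $p<q$, take $x$ uniformly distributed on $\T^d$ and
\begin{equation}\label{Z1}
Z_I(g)=|I|^{-1}\psi_I(x)g(x),\qquad \nu=\lceil B2^{(m+k)/2}\rceil .
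\end{equation}
All boxes in step $k$ share the same points. The correction is then the coefficientwise median of $2b-1$ independent copies of \eqref{pre} at level $k$. The total number of samples is $O(2^m)$.

If $q\le p$, let $I$ have shape $j$, and take $x,y$ independent and uniformly distributed on $I^*$. For $e\subset\{i:j_i\ge1\}$, let $z^e$ have coordinates $y_i$ for $i\in e$ and $x_i$ otherwise. Put
\begin{equation}\label{Z2}
Z_I(g)=\frac{|I^*|}{|I|}\psi_I(x)\sum_e(-1)^{\#e}g(z^e),\qquad\nu=\lceil B2^{(k-\ell(I))/2}\rceil .
\end{equation}
A term with $i\in e$ has expectation zero, as one sees by integrating in $x_i$. Hence $\E Z_I(g)=a_I(g)$. Each box has its own points, and the total number of samples is $O(2^mm^{d-1})$.

In both cases the points are chosen nonadaptively, and each has an absolutely continuous law. Changing $f$ on a null set therefore changes the output only with probability zero. Our main result is proved in Sections \ref{up1.pf}--\ref{low.pf}.

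\begin{thm}\label{ran.thm}
Let $d\ge2$, $1<p,q<\infty$ and $r>(1/p-1/q)_+$. Then, for $n\ge2$,
\[
\varrho_n^{\rm ran}\asymp
\begin{cases}
n^{-(r-1/p+1/q)}&\text{if }p<q,\\
n^{-r}(\log n)^{(d-1)r}&\text{if }q\le p .
\end{cases}
\]
The algorithm \eqref{alg} attains these orders.
\end{thm}

Comparison with Theorem \ref{BU.thm} shows that, unlike in the isotropic case, randomization improves the order of sampling recovery.

\begin{cor}
If $2\le p<q<\infty$ and $r>1/p$, then $\varrho_n/\varrho_n^{\rm ran}\asymp(\log n)^{(d-1)\gamma}$.
\end{cor}

\section{Proofs}\label{proofs.sec}

For a function $g$ and a shape $j$, let $a_j$ be the vector of its coefficients of shape $j$. Let $g_j=\sum a_I(g)\psi_I$ and $H_j=\sum|a_I(g)|1_{I^*}$, where both sums run over the boxes of shape $j$.

\subsection{Proof of Proposition \ref{emb.prop}}\label{emb.pf}
First let $d=1$ and $\beta=v/w>1$. For a measurable set $E$,
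\[
\sum_{I\subset E}|I|^\beta\lesssim\sum_{j:\,2^{-j}\le|E|}|E|\,2^{-j(\beta-1)}\lesssim(\beta-1)^{-1}|E|^\beta .
\]
Let $\mathcal M$ be the uncentered maximal operator. An interval with $2^k<\av{|h|}\le2^{k+1}$ lies in $E_k=\{\mathcal Mh>2^k\}$. Therefore
\[
\sum_I|I|^\beta\av{|h|}^v\lesssim\frac1{\beta-1}\sum_k(2^{kw}|E_k|)^\beta
\lesssim\frac{\|\mathcal Mh\|_w^v}{\beta-1}\lesssim\frac{\|h\|_w^v}{\beta-1}.
\]
For general $d$, the map $h\mapsto(|I|^{1/w}\av h)_I$ is the $d$-fold tensor power of the univariate map. Since $w\le v$, Minkowski's inequality lets us apply the univariate bound in one variable at a time. This proves \eqref{emb1}. Inequality \eqref{emb2} is the dual of \eqref{emb1} for the exponents $v'<w'$. \qed

\subsection{Proof of Proposition \ref{med.prop}}\label{med.pf}
By the von Bahr--Esseen inequality \cite{vBE}, one mean differs from $\E Z$ by at most $\Delta=C\nu^{-\alpha}(\E|Z|^s)^{1/s}$ in $L_s$. If the median differs from $\E Z$ by more than $\tau\Delta$, then so do at least $b$ of the means. This event has probability at most $4^b\tau^{-sb}$. Since $sb>b\ge v$, integration in $\tau$ gives the claim. \qed

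\subsection{Proof of Proposition \ref{step.prop}}\label{step.pf}
Normalize $N_u(g)=1$ and write $a_I=a_I(g)$. Since $\sigma>0$, the wavelet series of $g$ converges absolutely and uniformly. Fix an integer $t\ge2$ with
\[
u/(1-1/t)<v,\qquad 1/t\le\theta=1/u-1/2 .
\]
We use three integers $L,T,D$ of the form $\lceil C\log m\rceil$, whose constants are chosen in this order. The constant in $L$ is fixed in Step 3, that in $T$ in Step 1, and that in $D$ in Step 2.

Call a box \emph{active} if $|\ell(I)-m|\le L$, and call it a \emph{row} if $m-L\le\ell(I)\le m$. Two active boxes of shapes $j,j'$ are \emph{near} if $\sum_i|j_i-j_i'|\le D$, and \emph{far} otherwise. A point lies in $I^*$ for at most $\Lambda M$ active boxes $I$. At most $\Lambda^d$ of these are near a given box.

\medskip
\noindent\emph{Step 1: An accurate rule for a single coefficient.}
Let $\pi_j$ round the $i$th coordinate down to $2^{-j_i-T}\mathbb Z$. For $I$ of shape $j$ put $Q_Ig=a_I(g\circ\pi_j)$. This functional uses $O(2^{dT})$ values of $g$.

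Consider first one variable. The Lipschitz bound for the wavelets gives the first case below, and their bounded overlap gives the second:
\[
\|g_{j'}\circ\pi_j-g_{j'}\|_u\lesssim\|a_{j'}\|_{\ell_u}
\begin{cases}
2^{j'-j-T}2^{-j'/u},&j'\le j+T,\\
2^{-(j+T)/u},&j'>j+T .
\end{cases}
\]
The coefficients of level $j$ of a function $h$ have $\ell_u$ norm $O(2^{j/u}\|h\|_u)$. Hence the $(j,j')$ block of the matrix $(Q_I\psi_{I'}-\delta_{II'})$ has $\ell_u$ operator norm $O(2^{-T/u}\min(1,2^{(j'-j)/u'}))$.

Fix $0<\delta<\min(\sigma,1/u')$. Summing over $j'-j$ shows that the whole matrix has norm $O(2^{-T/u})$ on $\ell_u$ with weight $2^{\delta\ell(I)}$. In $d$ variables the matrix $(Q_I\psi_{I'})$ is the tensor power of the univariate one, so the same bound holds. For rows we have $\kappa_I^{1/v}\le2^L2^{\delta(\ell(I)-m)}$. Thus, for a suitable $T$,
\begin{equation}\label{Q}
\big\|(\kappa_I^{1/v}(Q_Ig-a_I))_{I\text{ row}}\big\|_{\ell_v}\lesssim2^{L-T/u}\le m^{-d}.
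\end{equation}

\medskip
\noindent\emph{Step 2: Choice of the points.}
Let $X_1,X_2$ be independent sets, each of $\nu=\lambda2^m$ independent uniform points. Let $S_I^1,S_I^2$ be the corresponding functionals in \eqref{pre}. Put $E^i_{II'}=S_I^i\psi_{I'}-\delta_{II'}$, which has mean zero.

Form the bipartite graph that joins $x\in X_1\cup X_2$ to an active box $I$ when $x\in I^*$. Call $I$ \emph{overfull} if its degree exceeds $C_1\lambda\kappa_I$, where $C_1$ is a large constant. Call a simple cycle \emph{far} if, at one of its points, the two adjacent boxes on the cycle are far.

For a row shape $j$ and a near active shape $j'$, group the rows of shape $j$ according to the dyadic box of shape $\min(j,j')$ that contains them. A group has at most $2^D$ rows, and their supports meet those of $O(2^D)$ wavelets of shape $j'$. Each such wavelet meets $O(1)$ groups. Say that a group \emph{fails} if, for some $i$, its block of the matrix $(\kappa_I^{1/2}E^i_{II'}\kappa_{I'}^{-1/2})$ has spectral norm larger than $(\Lambda/\lambda)^{1/2}$.

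A row is \emph{bad} if it belongs to a failing group, or if it is within graph distance $4t+2$ of an overfull box or of a far cycle of length at most $8t$. All other rows are \emph{good}. We estimate the expected number of bad rows. In this step, the exponents in the factors $m^C$ do not depend on $D$.

For rows, $\nu|I|=\lambda\kappa_I$. So the block of a group equals $\lambda^{-1}\sum_{x\in X_i}(U_xV_x^{\mathsf T}-\E U_xV_x^{\mathsf T})$, where
\[
U_x=(\kappa_I^{-1/2}\psi_I(x))_I,\qquad V_x=(\kappa_{I'}^{-1/2}\psi_{I'}(x))_{I'}.
\]
These vectors have bounded Euclidean norms. By orthogonality, $\nu\E U_xU_x^{\mathsf T}$ and $\nu\E V_xV_x^{\mathsf T}$ have norm at most $\lambda$. Thus the summands have norm at most $R=O(1/\lambda)$, and the matrix variance is $V=O(1/\lambda)$. The matrix Bernstein inequality \cite{Tropp} says that such a sum of $n_1\times n_2$ matrices has norm above $\tau$ with probability at most $(n_1+n_2)\exp(-\tau^2/(2V+2R\tau/3))$. Hence a group fails with probability $O(2^De^{-c\Lambda})$.

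By Chernoff's inequality, the expected sum of the degrees of the overfull boxes is at most $2^mm^Ce^{-\lambda}$.

For far boxes we have
\[
|I^*\cap I'^*|\lesssim2^{-\sum_i\max(j_i,j_i')}\le2^{-m+L-D/2}.
\]
To count far cycles, start at one of the two far boxes and go around the cycle, leaving their common point until last. Each new box has at most $\Lambda M$ choices. Each new point contributes a factor $O(\lambda2^L)$ to the expectation, and the last one contributes $O(\lambda2^{L-D/2})$. The expected number of far cycles of length at most $8t$ is therefore at most $2^mm^C2^{-D/2}$.

Take a shortest path from a row to the union of the overfull boxes and these cycles. All its vertices except possibly the last have degree at most $m^C$. Altogether, the expected number of bad rows is at most
\[
2^mm^C\big(2^{-D/2}+2^{2D}e^{-c\Lambda}\big)\le2^{m-dT}
\]
for a suitable $D$ and large $m$. Fix a realization with distinct points and at most $2^{m-dT}$ bad rows. Define
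\[
y_I^i=S_I^i\ \text{ for good rows},\qquad y_I^i=Q_I\ \text{ for bad rows},\qquad y_I^i=0\ \text{ if }\ell(I)<m-L .
\]
These functionals use $O(\lambda2^m)$ points in total.

\medskip
\noindent\emph{Step 3: Boxes that are not active.}
The boxes with $\ell(I)<m-L$ contribute at most $2^{-L(1/u-1/v)}$ to the left sides of \eqref{step1} and \eqref{step2}. For a good row $I$ and $w\in\{u,v\}$, H\"older's inequality gives
\begin{equation}\label{jensen}
\kappa_I|S_I^ih|^w\lesssim\lambda^{-1}\sum_{x\in X_i\cap I^*}|h(x)|^w .
\end{equation}
Let $j'$ be a shape that is not active. By passing to descendants or ancestors, we get $|g_{j'}|\lesssim\sum_Jc_J1_{J^*}$, where $J$ runs over the boxes of one shape of level $m$ and
\[
\|c\|_{\ell_v}\lesssim
\begin{cases}
2^{(m-|j'|)/v}\|a_{j'}\|_{\ell_v}\le2^{-L(1/u-1/v)},&|j'|<m-L,\\
\|a_{j'}\|_{\ell_v}\le2^{-\sigma(|j'|-m)},&|j'|>m+L .
\end{cases}
\]
A box $J$ that shares a point with a good row has degree $O(\lambda)$. So \eqref{jensen} implies $\sum_{I\text{ good}}\kappa_I|S_I^ig_{j'}|^v\lesssim\Lambda M\|c\|_{\ell_v}^v$. There are $O((k+1)^{d-1})$ shapes of level $k$. Hence $L$ can be chosen so that all the terms of this step together contribute at most $m^{-d}$.

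By this and \eqref{Q}, and since $m^{-d}\le\lambda^{-1/u'}$, it remains to estimate $\sum_{I'\text{ active}}E^i_{II'}a_{I'}$ on the good rows.

\medskip
\noindent\emph{Step 4: Near boxes.}
Fix near shapes $j,j'$, and restrict the matrix $(\kappa_I^{1/w}E^i_{II'}\kappa_{I'}^{-1/w})$ to the good rows. The degree bounds show that its norm on $\ell_w$ is $O(1)$ for $w=1$. For $w=2$ the norm is $O((\Lambda/\lambda)^{1/2})$, because no good row lies in a failing group. By interpolation, the norm for $w=u$ is $O((\Lambda/\lambda)^{1/u'})$.

For a fixed difference $j'-j$ these matrices form a direct sum, and there are $O(D^d)$ differences. The near boxes thus contribute at most $\Lambda^C\lambda^{-1/u'}$ in the $\ell_u$ norm with weight $\kappa_I^{1/u}$. This norm dominates the $\ell_v$ norm with weight $\kappa_I^{1/v}$.

\medskip
\noindent\emph{Step 5: The graph of far boxes.}
Call a box \emph{clean} if it is a good row or shares a point with one. A clean box shares at most one point with any box far from it, since two points would give a far cycle of length four.

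A \emph{far walk} is a walk $I_0,x_1,I_1,\dots,x_k,I_k$ with $k\le2t$ in which consecutive boxes are far and consecutive points are distinct. We claim that
\begin{equation}\label{walks}
\text{at most $\Lambda^{2dt}$ far walks join a given clean box to a given box.}
\end{equation}
First, such a walk repeats no vertex. Otherwise a shortest closed segment would be a simple cycle with at least two points. One of these is interior to the segment, so the cycle would be far.

Next, compare two such walks with the same ends. From the vertex where they separate, follow the first until it meets the second. The two segments form a simple cycle, which cannot be far. So neither segment has a point in its interior. The cycle therefore consists of two common points and two near boxes. Repeating the argument from the second common point, we find that the walks have the same sequence of points and that corresponding boxes are near. This proves \eqref{walks}.

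Put $K(k)=4\Lambda^{2d}k^{1/t}$. For a good row $I$, let $\mathcal N_i(I)$ be the set of boxes that are far from $I$ and share a point of $X_i$ with it. We deduce two statements from \eqref{walks}, by the counting argument behind the Moore bound for graphs of large girth.

\smallskip
(a) \emph{In any set $\mathcal A$ of clean boxes, each box can mark at most one of its points so that every point is an unmarked point of at most $K(\#\mathcal A)$ boxes of $\mathcal A$.}

\smallskip
(b) \emph{For any set $\mathcal A$ of good rows, there are $i(I)\in\{1,2\}$ such that every box belongs to at most $2K(\#\mathcal A)$ of the sets $\mathcal N_{i(I)}(I)$, $I\in\mathcal A$.}

\smallskip
Write $K=K(\#\mathcal A)$. For (a), call a point heavy if it is adjacent to more than $K$ boxes of $\mathcal A$. Suppose that every box of $\mathcal A$ has two heavy points. From any box we can then leave through a heavy point other than the one just used, and move to any of at least $K/2$ far boxes of $\mathcal A$. After $t$ steps we have $(K/2)^t>\Lambda^{2dt}\#\mathcal A$ far walks that end in $\mathcal A$. This contradicts \eqref{walks}.

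So some box has at most one heavy point. Let it mark that point, remove the box, and repeat with the same $K$. For any point $x$, consider the first removed box that has $x$ as an unmarked point. At that time $x$ was not heavy, which proves (a).

For (b), call a box $I'$ $i$-heavy if $I'\in\mathcal N_i(I)$ for more than $K$ rows $I\in\mathcal A$. Suppose that $\mathcal N_i(I)$ contains an $i$-heavy box for every $I\in\mathcal A$ and both $i$. From $I$, go through a point $x\in X_i$ to such a box $I'$, and then through a point $x'\in X_i$ to another row $I''\in\mathcal A$ far from $I'$. If $x'=x$, omit $I'$ from the walk, and discard the at most $\Lambda^d$ such choices of $I''$ that are near $I$. At least $K/2$ choices remain.

Make $t$ such moves with alternating $i$. This produces $(K/2)^t$ far walks, which are distinct because the changes of $i$ show where each move ends. Again \eqref{walks} is contradicted. Hence, for some $I$ and $i$, the set $\mathcal N_i(I)$ contains no $i$-heavy box. Set $i(I)=i$, remove $I$, and repeat. As before, a box is used at most $K$ times for each value of $i$.

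\medskip
\noindent\emph{Step 6: Proof of \eqref{step1}.}
For a good row put $F_I^i=\sum_{I'\text{ far from }I}E^i_{II'}a_{I'}$. Apply \eqref{jensen} with $w=u$, and then H\"older's inequality to the at most $\Lambda M$ terms at each point. Each far box occurs at no more than one point, so
\[
\kappa_I|F_I^i|^u\lesssim\lambda^{-1}(\Lambda M)^{u-1}\sum_{I'\in\mathcal N_i(I)}|a_{I'}|^u .
\]
Let $\mathcal A$ be the set of good rows with $\kappa_I^{1/u}\min_i|F_I^i|>\tau$. Summing over $\mathcal A$ with the choice in (b) gives
\[
\tau^u(\#\mathcal A)^{1-1/t}\le\Lambda^CM^{u-1}/\lambda .
\]
This is a weak type bound with exponent $u/(1-1/t)<v$. It implies
\[
\big\|(\kappa_I^{1/u}\min_i|F_I^i|)_I\big\|_{\ell_v}\le\Lambda^C(M^{u-1}/\lambda)^{1/u}.
\]
The estimates of Steps 1, 3 and 4 hold for both values of $i$, so \eqref{step1} follows.

\medskip
\noindent\emph{Step 7: Proof of \eqref{step2}.}
Let $v=u'$. Then $\kappa_I^{1/v}/(\nu|I|)=\lambda^{-1}\kappa_I^{-1/u}\le\lambda^{-1}\kappa_I^{-1/2}$ for rows. By duality, it suffices to prove that
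\begin{equation}\label{form}
\sum_{x\in X_1}\ \sum_{\substack{I,I'\text{ far}\\ x\in I^*\cap I'^*}}(\kappa_I\kappa_{I'})^{-1/2}z_Iz_{I'}\le\Lambda^CM^{1-\theta/8}
\end{equation}
for every $z\ge0$ supported on the clean boxes with $\|z\|_{\ell_u}\le1$.

Put $Az(x)=\sum_{I^*\ni x}\kappa_I^{-1/2}z_I$. Suppose that $z$ has at most $k$ nonzero entries. Split this sum according to whether $I$ has marked $x$ in (a). The Cauchy--Schwarz inequality and the degree bounds give
\[
\|Az\|_{\ell_2(X_1)}^2\lesssim\big(\Lambda M+K(k)\lambda\big)\|z\|_{\ell_2}^2\le\Lambda^CMk^{\theta}\|z\|_{\ell_2}^2 .
\]
Now arrange the entries of a general $z$ in decreasing order. Those with ranks in $[k,2k)$ have $\ell_2$ norm at most $k^{-\theta}$. Write $z=z'+z''$, where $z'$ consists of the $\lceil M^{1/4}\rceil$ largest entries. Summation over dyadic $k$ yields
\[
\|Az\|_{\ell_2}\le\Lambda^CM^{1/2},\qquad\|Az''\|_{\ell_2}\le\Lambda^CM^{1/2-\theta/8}.
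\]
Pairs within the support of $z'$ contribute $O(M^{1/2})$ to \eqref{form}, since each far pair has at most one common point. All other pairs contribute at most $2\|Az\|_{\ell_2}\|Az''\|_{\ell_2}$. This proves \eqref{form} and the proposition. \qed

\subsection{Proofs of Theorems \ref{lin.thm} and \ref{nonlin.thm}}\label{det.pf}
By \eqref{emb2},
\begin{equation}\label{NtoL}
\|g\|_q\lesssim2^{-m/q}N_v(g),\qquad 1<v<q .
\end{equation}
Let $f\in\W$ and $u>p$. By \eqref{coef}, the second term of $N_u(f)$ is $O(2^{-m\sigma})$. Choose $w\in(p,u)$, and for $m_0\le m$ let $\mathcal S_{m_0}$ be the operator of Theorem \ref{BU.thm} for $L_w$. By \eqref{emb1}, the first term of $N_u(g)$ is $O(2^{m/w}\|g\|_w)$ for every $g$. Apply this to $g=f-\mathcal S_{m_0}f$ to get
\begin{equation}\label{start}
N_u(f-P_m\mathcal S_{m_0}f)\lesssim2^{(\sigma+1)(m-m_0)}\,2^{-m\sigma}.
\end{equation}

For Theorem \ref{lin.thm}, fix $\max(p,q')<u<2$ and $v=u'<q$. For a small $\eta>0$ put $m_0=m-\lceil\eta\log_2m\rceil$ and $\lambda=\lceil Mm^{-\eta}\rceil$. Define
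\[
\tilde f=P_m\mathcal S_{m_0}f,\qquad \mathcal Rf=\tilde f+\sum_{\ell(I)\le m}y_I^1(f-\tilde f)\psi_I .
\]
The linear method $\mathcal R$ uses $O(2^mm^{d-1-\eta})$ values of $f$. By \eqref{step2} and \eqref{start},
\[
N_v(f-\mathcal Rf)\lesssim2^{-m\sigma}\Big(1+\Lambda^C\big(\lambda^{-1/u'}+m^\eta M^{-\theta/8}\big)m^{\eta(\sigma+1)}\Big)\lesssim2^{-m\sigma}
\]
if $\eta$ is small enough. Then \eqref{NtoL} gives $\|f-\mathcal Rf\|_q\lesssim2^{-m\gamma}$. Taking the largest $m$ allowed by $n$ proves Theorem \ref{lin.thm}.

For Theorem \ref{nonlin.thm}, fix $\zeta>0$ with $p+2\zeta<\min(2,q)$ and $2(d-1)\zeta\le\varepsilon$. Put $\lambda=\lceil M^{p-1+2\zeta}\rceil$ and $m_0=m-\lceil\log_2M\rceil$. There is $c>0$ such that
\[
\lambda^{-1/u'}+(M^{u-1}/\lambda)^{1/u}\le2M^{-2c}\qquad\text{for all }u\in[p,p+\zeta].
\]
Fix an integer $J\ge(\sigma+1)/c$ and exponents $p<u_0<\dots<u_J<p+\zeta$. Let $X$ be the union of $G_{m_0}$ and the point sets of Proposition \ref{step.prop} for the $J$ pairs $(u_k,u_{k+1})$. Then $\#X\lesssim\lambda2^m$.

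Suppose that $f\in\W$ vanishes on $X$. Then $\mathcal S_{m_0}f=0$, so \eqref{start} gives $N_{u_0}(f)\lesssim M^{\sigma+1}2^{-m\sigma}$. Moreover all $y_I^i(f)$ vanish, so \eqref{step1} gives
\[
N_{u_{k+1}}(f)\lesssim2^{-m\sigma}+M^{-c}N_{u_k}(f),\qquad 0\le k<J .
\]
Thus $N_{u_J}(f)\lesssim2^{-m\sigma}$, and $\|f\|_q\lesssim2^{-m\gamma}$ by \eqref{NtoL}.

If two functions in $\W$ agree on $X$, half of their difference lies in $\W$ and vanishes on $X$. Hence returning any element of $\W$ that matches the samples gives error $O(2^{-m\gamma})$. Since $\#X\lesssim2^mm^{(d-1)(p-1)+\varepsilon}$, Theorem \ref{nonlin.thm} follows. \qed

\subsection{Proof of Theorem \ref{ran.thm}: upper bound for $p<q$}\label{up1.pf}
Let $f\in\W$. We measure the residual with an exponent that increases at every step. Fix $w_*\in(p,q)$ and put
\[
w_k=w_*+\frac{q-w_*}{m-k+1},\qquad
\epsilon_k=2^{k(\sigma+1/w_k)}\,\E\|f-f_k\|_{w_k},\qquad -1\le k\le m .
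\]
Then $w_m=q$ and $w_k-w_{k-1}\asymp(m-k+1)^{-2}$. By \eqref{tail}, $\epsilon_{-1}\lesssim1$.

Condition on the steps before step $k$, and set $g=f-f_{k-1}$. Since $P_kf_{k-1}=f_{k-1}$,
\begin{equation}\label{err}
f_k-P_kf=\sum_{\ell(I)\le k}e_I\psi_I,\qquad e_I={\rm Med}_\nu(Z_I(g))-a_I(g).
\end{equation}
Let $v=(w_{k-1}+w_k)/2$ and $b_I=\av{|g|^s}^{1/s}$. For the estimator \eqref{Z1} we have $(\E|Z_I(g)|^s)^{1/s}\lesssim|I|^{-\alpha}b_I$. Proposition \ref{med.prop} gives
\[
(\E|e_I|^v)^{1/v}\lesssim(\nu|I|)^{-\alpha}b_I .
\]
Now use \eqref{emb2} with $v<w_k$, then $|I|\ge2^{-k}$, and finally \eqref{emb1} for $|g|^s$ with the exponents $w_{k-1}/s<v/s$. We obtain
\begin{align*}
\E\|f_k-P_kf\|_{w_k}
&\lesssim(m-k+1)^{2d}\big\|\big(|I|^{1/w_k}(\nu|I|)^{-\alpha}b_I\big)_{\ell(I)\le k}\big\|_{\ell_v}\\
&\le(m-k+1)^{2d}(2^k/\nu)^\alpha\,2^{k(1/w_{k-1}-1/w_k)}\big\|(|I|^{1/w_{k-1}}b_I)_I\big\|_{\ell_v}\\
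&\lesssim(m-k+1)^{4d}(2^k/\nu)^\alpha\,2^{k(1/w_{k-1}-1/w_k)}\|g\|_{w_{k-1}}.
\end{align*}
No independence between different $e_I$ is used here. Take the expectation over the earlier steps and add \eqref{tail}. This gives
\[
\epsilon_k\le C+CB^{-\alpha}(m-k+1)^{4d}\,2^{-\alpha(m-k)/2}\,\epsilon_{k-1},
\]
with $C$ independent of $B$, $k$ and $m$. For a sufficiently large constant $B$, the coefficient of $\epsilon_{k-1}$ is at most $1/2$ for all $k\le m$. Hence $\epsilon_m\lesssim1$, that is, $\E\|f-f_m\|_q\lesssim2^{-m\gamma}$. The algorithm uses $O(2^m)$ samples, so $\varrho_n^{\rm ran}\lesssim n^{-\gamma}$. \qed

\subsection{Proof of Theorem \ref{ran.thm}: upper bound for $q\le p$}\label{up2.pf}
We may assume that $q=p$. Fix $0<\delta<\min(r,\alpha/2)$. For the estimator \eqref{Z2} put $b_I(g)=(\E|Z_I(g)|^s)^{1/s}$. We first show that
\begin{equation}\label{diff}
\Big\|\Big(\sum_I|I|^{-2\delta}b_I(g)^2\,1_I\Big)^{1/2}\Big\|_p\lesssim\|g\|_{W^\delta_p}.
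\end{equation}
For a tensor product, the alternating sum in \eqref{Z2} factors into univariate differences. Let $I$ have shape $j$. Use the Lipschitz bound in the coordinates with $j_i>j_i'$, and boundedness in the others, to get
\[
|Z_I(g_{j'})|\lesssim2^{-\sum_i(j_i-j_i')_+}\sum_eH_{j'}(z^e).
\]
Each $z^e$ is uniformly distributed on $I^*$. Let $\mathcal M$ be the strong maximal operator and $\mathcal M_sh=(\mathcal M|h|^s)^{1/s}$. Then
\[
b_I(g)\lesssim\sum_{j'}2^{-\sum_i(j_i-j_i')_+}\,\mathcal M_sH_{j'}(x),\qquad x\in I .
\]
Also $H_{j'}\lesssim\mathcal M(\sum|a_{I'}(g)|1_{I'})$, where the sum runs over the boxes of shape $j'$.

The Fefferman--Stein inequality \cite{FS}, applied in each variable, shows that $\mathcal M$ and $\mathcal M_s$ are bounded on $L_p(\ell_2)$, because $s<\min(p,2)$. Apply it for each fixed $h=j'-j$ and use \eqref{LP}. The left side of \eqref{diff} is then at most a constant times
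\[
\sum_{h\in\mathbb Z^d}\prod_{i=1}^d2^{-(-h_i)_+-\delta h_i}\,\|g\|_{W^\delta_p}.
\]
The series converges since $0<\delta<1$. This proves \eqref{diff}.

Let $f\in\W$, condition on the steps before step $k$, and use \eqref{err} again. With $v=\max(p,2)$, Proposition \ref{med.prop} gives
\[
(\E|e_I|^v)^{1/v}\lesssim B^{-\alpha}2^{-\delta k}|I|^{-\delta}b_I(g),\qquad\ell(I)\le k .
\]
By \eqref{LP}, the inequalities of Jensen and Minkowski, and \eqref{diff},
\begin{align*}
\E\|f_k-P_kf\|_p
&\lesssim\Big\|\Big(\sum_{\ell(I)\le k}(\E|e_I|^v)^{2/v}1_I\Big)^{1/2}\Big\|_p
\lesssim B^{-\alpha}2^{-\delta k}\|f-f_{k-1}\|_{W^\delta_p}\\
&\lesssim B^{-\alpha}\big(2^{-rk}+\|f_{k-1}-P_{k-1}f\|_p\big).
\end{align*}
The last step applies \eqref{LP} separately to $f-P_{k-1}f$ and to $P_{k-1}f-f_{k-1}$. For large $B$, induction yields $\E\|f_k-P_kf\|_p\le2^{-rk}$. Since also $\|f-P_mf\|_p\lesssim2^{-rm}$, we obtain the error $O(2^{-rm})$ from $O(2^mm^{d-1})$ samples. \qed

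\subsection{Proof of Theorem \ref{ran.thm}: lower bounds}\label{low.pf}
We use the standard reduction to the average case, see \cite{FD,Mathe,TWW}. By Fubini's theorem, it suffices to bound from below the average error of every deterministic adaptive algorithm with respect to one probability distribution on $\W$.

Let $p<q$. Choose $2n$ wavelets of a single shape, with disjoint supports and $|I|\asymp1/n$. Let $f=\pm c|I|^\sigma\psi_I$, with the box and the sign chosen uniformly. By \eqref{LP}, $f\in\W$ for a small $c$, and $\|f\|_q\asymp n^{-\gamma}$. The points that the algorithm uses for the zero function miss at least $n$ of the supports. For these boxes the output is the same for both signs. The average error is therefore $\gtrsim n^{-\gamma}$.

Let $q\le p$. Take the smallest $m\ge1$ for which the number $N\asymp2^mM$ of wavelets of level $m$ is at least $2n$, where $M=m^{d-1}$. Let $F=\sum_{\ell(I)=m}\xi_I\psi_I$ with independent standard Gaussian coefficients. Condition on $n$ adaptively chosen values of $F$. The coefficient vector is then Gaussian, and its covariance is an orthogonal projection of rank at least $N/2$ \cite{TWW}.

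Write $F=F_0+H$, where $F_0$ is the conditional mean. The conditional variance $V(x)$ of $H(x)$ satisfies
\[
V(x)\le\sum_{\ell(I)=m}\psi_I(x)^2\lesssim M,\qquad\int V\ge2^{-m}N/2\gtrsim M .
\]
Hence, conditionally, $\E\|H\|_1\asymp\int V^{1/2}\gtrsim M^{1/2}$ and $\E\|H\|_1^2\lesssim M$. The Paley--Zygmund inequality gives $\|H\|_1\ge cM^{1/2}$ with probability at least $c_0$, where $c,c_0>0$ do not depend on the algorithm.

By \eqref{LP}, $\E\|F\|_{W^r_p}\lesssim2^{rm}M^{1/2}$. So there is $R\asymp2^{rm}M^{1/2}$ such that $\|F\|_{W^r_p}>R$ has probability at most $c_0/4$. Take as input $F/R$ when this lies in $\W$, and zero otherwise.

The functions $(F_0\pm H)/R$ have the same law and lead to the same output. With probability at least $c_0/2$, both lie in $\W$ and their distance in $L_1$ is $\gtrsim2^{-rm}$. The average error in $L_1$, and hence in $L_q$, is therefore
\[
\gtrsim2^{-rm}\asymp n^{-r}(\log n)^{(d-1)r}.
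\]
This completes the proof of Theorem \ref{ran.thm}. \qed

\begin{thebibliography}{99}

\bibitem{vBE} B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, \emph{Ann. Math. Statist.} 36 (1965).

\bibitem{BKN} G. Byrenheid, R. J. Kunsch and V. K. Nguyen, Monte Carlo methods for uniform approximation on periodic Sobolev spaces with mixed smoothness, \emph{J. Complexity} 46 (2018).

\bibitem{BU} G. Byrenheid and T. Ullrich, Optimal sampling recovery of mixed order Sobolev embeddings via discrete Littlewood--Paley type characterizations, \emph{Anal. Math.} 43 (2017); arXiv:1603.04809.

\bibitem{CCF} M. Charikar, K. Chen and M. Farach-Colton, Finding frequent items in data streams, \emph{Theoret. Comput. Sci.} 312 (2004).

\bibitem{DT} F. Dai and V. Temlyakov, Random points are good for universal discretization, \emph{J. Math. Anal. Appl.} 529 (2024).

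\bibitem{DKT} R. A. DeVore, S. V. Konyagin and V. N. Temlyakov, Hyperbolic wavelet approximation, \emph{Constr. Approx.} 14 (1998).

\bibitem{DKU} M. Dolbeault, D. Krieg and M. Ullrich, A sharp upper bound for sampling numbers in $L_2$, \emph{Appl. Comput. Harmon. Anal.} 63 (2023).

\bibitem{Dung} D. D\~ung, Optimal sampling recovery of functions with mixed smoothness, arXiv:2612.06814.

\bibitem{DTU} D. D\~ung, V. Temlyakov and T. Ullrich, \emph{Hyperbolic Cross Approximation}, Birkh\"auser, 2018; arXiv:1601.03978.

\bibitem{FD} G. Fang and L. Duan, The complexity of function approximation on Sobolev spaces with bounded mixed derivative by linear Monte Carlo methods, \emph{J. Complexity} 24 (2008).

\bibitem{FS} C. Fefferman and E. M. Stein, Some maximal inequalities, \emph{Amer. J. Math.} 93 (1971).

\bibitem{GMM} V. Guruswami, P. Manohar and J. Mosheiff, $\ell_p$-spread and restricted isometry properties of random sparse biregular matrices, \emph{37th Computational Complexity Conference}, 2022.

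\bibitem{Heinrich} S. Heinrich, Randomized approximation of Sobolev embeddings, in \emph{Monte Carlo and Quasi-Monte Carlo Methods 2006}, Springer, 2008.

\bibitem{JUV} T. Jahn, T. Ullrich and F. Voigtlaender, Sampling numbers of smoothness classes via $\ell^1$-minimization, \emph{J. Complexity} 79 (2023).

\bibitem{KNU} B. K\"a{\ss}emodel, S. Neumayer and T. Ullrich, Sparse grids corrected by digital nets: optimal explicit sampling recovery of functions with bounded mixed derivative in $L_p$, arXiv:2612.04302.

\bibitem{KT} E. D. Kosov and V. N. Temlyakov, Sampling recovery of functions with mixed smoothness, \emph{Adv. Oper. Theory} 10 (2025).

\bibitem{Krieg} D. Krieg, Optimal Monte Carlo methods for $L^2$-approximation, \emph{Constr. Approx.} 49 (2019).

\bibitem{KPUU} D. Krieg, K. Pozharska, M. Ullrich and T. Ullrich, Sampling recovery in $L_2$ and other norms, \emph{Math. Comp.} (2025); arXiv:2305.07539.

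\bibitem{LSX} Y. Li, Q. Sun and J. Xian, Random sampling and reconstruction of concentrated signals in a reproducing kernel space, arXiv:2006.09609.

\bibitem{Mathe} P. Math\'e, Random approximation of Sobolev embeddings, \emph{J. Complexity} 7 (1991).

\bibitem{TWW} J. F. Traub, G. W. Wasilkowski and H. Wo\'zniakowski, \emph{Information-Based Complexity}, Academic Press, 1988.

\bibitem{Tropp} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012).

\bibitem{Vyb} J. Vyb\'iral, Function spaces with dominating mixed smoothness, \emph{Dissertationes Math.} 436 (2006).

\bibitem{WW} G. W. Wasilkowski and H. Wo\'zniakowski, The power of standard information for multivariate approximation in the randomized setting, \emph{Math. Comp.} 76 (2007).

\end{thebibliography}

\end{document}
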